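\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Exact criterion and sharp threshold for invisible photon eavesdropping on two-way quantum communication protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-way quantum communication protocol is only as secure as the station that
encodes its photons. Cai showed that ping-pong (PP) protocols are broken by a
spy photon which the encoder modulates and the detectors miss. In this paper,
we determine when attacks of this kind succeed against a general passive linear
station. Let $T_{0},T_{1}$ be the transfer operators of two settings and $M$
the efficiency operator of the monitor. If no multiple of $M$ bounds
$(T_{0}-T_{1})^{\dagger}(T_{0}-T_{1})$, the eavesdropper learns the setting at
vanishing risk, and an entrance filter does not help. If some multiple does,
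and there is 3 dB of loss behind a passive monitor tap, a modified PP protocol
is composably secure for any injected power, any modes and any number of
adaptive passes. Its key rate is $Q[1-h(e)-h(Kp/2Q)]$, where $Q$ is the gain,
$e$ the error rate, $p$ the alarm rate and $K$ an explicit constant of the
station. Finally, for memoryless phase modulators, we show that the threshold
$p=Q/K$ at $e=0$ is exact: it is reached by laser light in a feedback loop.
\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two separated parties, Alice and Bob, agree
on a key whose secrecy from an eavesdropper, Eve, rests on quantum mechanics
[1]. In the ping-pong (PP) protocol of Bostr\"{o}m and Felbinger [2], and in its
dense coding and single photon variants [3], Bob's photon visits Alice's
station and comes back carrying her bit. The station therefore has to let light
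in and out, and an optical isolator cannot protect it.

Security should hold against an eavesdropper who is restricted only by quantum
mechanics [4]. Following this standard, Cai [5] gave the invisible photon
eavesdropping (IPE) scheme, a Trojan horse attack [6] in which Eve reads the
encoding with a photon outside the range of Alice's detectors. He suggested a
wavelength filter as the remedy. Bostr\"{o}m and Felbinger [7] drew the general
rule that every carrier which is encoded but not detected must be blocked.
Multiphoton and delayed photon attacks [8] and a counterfactual attack using
many passes [9] have also been proposed. Measurements show that real filters
and monitors leave spectral windows open [10].

The available security proofs restrict the light that Eve can use. The two-way
proof of Beaudry \textit{et al.} [11] assumes that the averaged output of the
encoder does not depend on its input, which fails if extra photons can pass
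through. Han \textit{et al.} [12] treat a modified PP protocol with loss under
collective attacks. The proofs for untrusted sources [13] monitor the incoming
light, but assume a filter that passes a single mode. The Trojan horse bounds
of [14], and the recent general frameworks of [15], need a prior limit on the
injected power or on the light that returns. To our knowledge, no necessary and
sufficient condition is known under which a monitor can replace these
assumptions.

In this paper, we give such a condition. We define a number $\kappa$ that
compares the modulation of a mode with its visibility. When $\kappa$ is
infinite, an extended IPE scheme breaks every PP-type protocol (Theorem 1). This
can happen even if no mode is strictly invisible, so the rule of [7] is not
sufficient. We show that it also happens behind a perfect entrance filter. When
$\kappa$ is finite, we prove that a modified PP protocol is secure against all
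attacks on the linear station (Theorem 2). Finally, we construct attacks that
meet this security bound (Theorem 3), exactly for phase modulators and up to an
explicit factor in general.

\section{Eavesdropping on the PP-type protocols}

We first recall the protocol of [2]. Bob has a photon pair in the state
$|\Psi^{+}\rangle$, where
$|\Psi^{\pm}\rangle=(|01\rangle\pm|10\rangle)/\sqrt{2}$. The home photon stays
with him and the travel photon goes to Alice. In message mode she applies
$Z^{j}$, with $Z=\mathrm{diag}(1,-1)$, and returns it, and a Bell measurement
tells Bob the bit $j$. In control mode both photons are measured in the $Z$
basis and the results are compared.

Each round occupies a time window. Let $\mathcal{H}$ be the one-photon space of
all light that can enter the station in that window, whatever its wavelength,
pulse shape or polarization. Alice picks a setting $x$ from a finite set $X$.
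The control mode of [2] counts as a setting. We assume that the station is
passive and linear, with vacuum at its unused ports. It is then described by an
isometry
\[
V_{x}:\mathcal{H}\rightarrow\mathcal{H}_{\rm out}\oplus\mathcal{H}_{\rm det}
\oplus\mathcal{H}_{\rm abs}
\]
into outgoing, detected and absorbed modes. On many-photon states it acts as
$\Gamma(V_{x})$, where $\Gamma(V)$ is $V^{\otimes k}$ on $k$ photons. Detector
inefficiency is counted as absorption.

Write $T_{x}$ and $J_{x}$ for the outgoing and detected blocks of $V_{x}$. Let
$M$ be the average of $J_{x}^{\dagger}J_{x}$ over $X$, so that
$\langle\psi|M|\psi\rangle$ is the detection efficiency for a normalized mode
$\psi$. We define
\begin{equation}
\kappa_{xy}=\sup_{\psi}\frac{\Vert(T_{x}-T_{y})\psi\Vert^{2}}
{4\langle\psi|M|\psi\rangle},\label{kappa}
\end{equation}
where $0/0=0$ and a positive number divided by zero is infinite. Equivalently,
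$\kappa_{xy}$ is the least constant with
$(T_{x}-T_{y})^{\dagger}(T_{x}-T_{y})\leq4\kappa_{xy}M$. By the triangle
inequality, $\kappa_{xy}<\infty$ is an equivalence relation, and it divides the
settings into \textit{classes}.

\medskip\noindent\textbf{Theorem 1.} \textit{Consider a protocol with finitely
many rounds, in each of which light of bounded mean photon number passes once
through the station. For every $\varepsilon>0$ there is an attack whose outcome
is within trace distance $\varepsilon$ of the following: Alice and Bob hold the
data of an undisturbed run, and Eve holds the class of every setting used.}
\medskip

\noindent\textit{Proof.} Let $\delta>0$. For each pair $x,y$ in different
classes, Eq.~(\ref{kappa}) gives an unnormalized vector $\psi_{xy}$ with
$\Vert M^{1/2}\psi_{xy}\Vert\leq\delta$ and
$\Vert(T_{x}-T_{y})\psi_{xy}\Vert=1/\delta$. Put $\psi=\sum c_{xy}\psi_{xy}$
with $c_{xy}\in[0,1]$. Whatever the other coefficients are, the values of
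$c_{xy}$ for which $\Vert(T_{x}-T_{y})\psi\Vert<\delta^{-1/2}$ lie in an
interval of length $2\delta^{1/2}$. For small $\delta$, a union bound gives
coefficients that avoid all these bad events. Thus
\[
\Vert M^{1/2}\psi\Vert\leq|X|^{2}\delta,\qquad
\Vert T_{x}\psi-T_{y}\psi\Vert\geq\delta^{-1/2}
\quad\text{for $x,y$ in different classes.}
\]
The first bound implies $\Vert J_{x}\psi\Vert=O(\delta)$ for all $x$, and
$\Vert T_{x}\psi-T_{y}\psi\Vert=O(\delta)$ within a class.

On the way from Bob to Alice, Eve applies a coherent displacement $\psi$ to the
field. By linearity, the result is the undisturbed state displaced by
$T_{x}\psi$ on the outgoing modes and by $J_{x}\psi$ on the detected modes. The
absorbed modes are discarded, so their displacement has no effect.

Let $\bar{n}$ bound the undisturbed mean photon number. Heterodyne detection on
the span of the vectors $T_{y}\psi$ would return $T_{x}\psi$ plus noise of mean
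square at most $\bar{n}+|X|$. By Markov's inequality, the nearest $T_{y}\psi$
is in the wrong class with probability at most $4\delta(\bar{n}+|X|)$. Eve
groups the heterodyne outcomes by class and applies only the square roots of
the resulting measurement operators. By the gentle measurement lemma [16], a
measurement of this form that fails with probability $O(\delta)$ changes the
joint state by $O(\delta^{1/2})$.

She then displaces the outgoing light by $-T_{y}\psi$, for any $y$ in the class
found, and forwards it to Bob. The remaining displacements have norm
$O(\delta)$. A displacement of norm $\alpha$ moves a state vector by at most
$2\alpha\sqrt{\bar{n}+1}$, so their effect also vanishes with $\delta$. Adding
the errors of all rounds and taking $\delta$ small completes the proof.
$\square$\medskip

Cai's attack is the case in which $M\psi=0$ and $(T_{x}-T_{y})\psi\neq0$ for
some $\psi$. Theorem 1 needs only that the ratio (\ref{kappa}) be unbounded, for
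instance that the detector efficiency fall off faster with wavelength than the
modulation does. The probe may also overlap the signal in time and frequency.
If all of Alice's encoding operations lie in different classes, Eve learns the
whole message. This applies equally to the entangled, single photon and dense
coding protocols.

\section{Experimental possibility and the failure of filters}

When the probe can be separated from the signal by its wavelength, Eve needs
only a laser and a homodyne detector. Suppose that the ratio in
Eq.~(\ref{kappa}) equals $k$ for her mode. She sends a coherent pulse of
amplitude $\psi$ with $\langle\psi|M|\psi\rangle=\mu$. Averaged over the
settings, it causes a click with probability at most $\mu$. The two returning
amplitudes are a distance $2\sqrt{k\mu}$ apart, so she confuses them with
probability at most $\frac{1}{2}e^{-2k\mu}$. Both probabilities are small if
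$1/k\ll\mu\ll1$.

Now let Alice add a time-invariant entrance filter, followed by a shutter that
admits light only during the round. The amplitude transmittance $f(\omega)$ may
be any function that is nonzero on a set of positive measure, including a
perfect rectangle. Let $F$ be the combined map from incoming waveforms to
waveforms in the window.

The range of $F$ is dense. Indeed, if a waveform $g$ in the window is orthogonal
to the range, its Fourier transform vanishes almost everywhere that $f\neq0$.
This transform is an entire function, so $g=0$. (For rectangular filters this
is a classical fact [17].) The filter replaces $T_{x}$ by $T_{x}F$ and $M$ by
$F^{\dagger}MF$. Since the range is dense, the inequality
\[
F^{\dagger}[4kM-(T_{x}-T_{y})^{\dagger}(T_{x}-T_{y})]F\geq0
\]
holds exactly when it holds without $F$. \textit{The entrance filter therefore
leaves $\kappa_{xy}$ unchanged.}

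A filter on the way out can reduce $\kappa_{xy}$. By the same argument, however,
it annihilates no waveform confined to the window. If a strictly invisible
modulated mode exists, $\kappa_{xy}$ thus stays infinite. Filters raise the
power that Eve needs, often enormously, but in this situation they give security
only together with a limit on that power.

\section{Modification of the PP-type protocols with passive monitors}

\subsection{The protocol and its key rate}

Alice's station now has two independent arms, one for each basis state of the
travel photon. Each arm is a copy of one \textit{device} with two settings
$x\in\{0,1\}$ and a threshold detector, the monitor. The monitor is fed by a
passive tap in front of the modulator, so that $M=J_{x}^{\dagger}J_{x}$ does
not depend on $x$. We write $\kappa=\kappa_{01}$. With ideal $\pi$ modulators,
the station performs $\pm I$ and $\pm Z$. These four operations were introduced
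by Han \textit{et al.} [12] to deal with loss, which the original protocol does
not tolerate [18].

The protocol has $N$ rounds, in disjoint windows.

(b.1) Bob prepares $|\Psi^{+}\rangle$ and sends the travel photon. Alice sets
the arms to independent uniform bits $x_{0},x_{1}$ and records the monitor
clicks. Her raw bit is $j=x_{0}\oplus x_{1}$.

(b.2) After the window closes, Bob selects control mode with probability
$\gamma$, where $0<\gamma<1$. He measures the home photon in the $Z$ basis. The
result tells him which arm the travel photon was sent to, and he announces it.
We call the other arm the \textit{empty} arm. Alice announces an \textit{alarm}
if its monitor clicked.

(b.3) Otherwise Bob measures the home photon and the returning light. He
announces whether he obtained a guess for $j$.

(b.4) They abort unless there are at most $w$ alarms and at least $n$ successful
message rounds. They keep the first $n$ of these rounds. They correct errors and
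compare a two-universal hash of at least $\log_{2}(1/\varepsilon)$ bits. This
takes at most $L$ public bits, including the verdict but not the random seed.
If the hashes agree, they compress to $\ell$ bits by two-universal hashing.

We assume that Bob's measurement acts on each round separately, and that its
success operator $\Pi$ commutes with $Z$ on the home photon. The projector onto
the span of $|\Psi^{\pm}\rangle$ has this property. So does the beam splitter
Bell analyzer with threshold detectors, if success means that both polarizations
are detected and the two ports have equal efficiencies. The single photon
version, in which Bob sends $(|0\rangle\pm|1\rangle)/\sqrt{2}$ in message rounds
and $|0\rangle$ or $|1\rangle$ in control rounds, is also covered. It amounts to
a separate measurement of the home photon, on which $\Pi$ then acts trivially.

Eve may send any state into the station and may reuse the light that comes out.
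To describe this, we divide the window into any finite number of slots,
$\mathcal{H}=\bigoplus_{k}\mathcal{H}_{k}$. She may perform any quantum
operation between slots, and she has a quantum memory across rounds. The device
is causal, so $T_{x}$ is block lower triangular. It may store light from slot to
slot, as a filter does, but not from round to round.

An important special case is the \textit{phase device}. It stores no light, and
in every slot it acts diagonally on the same family of modes $\nu$:
\[
T_{x}=\sqrt{t_{\nu}}\,e^{ix\phi_{\nu}},\qquad M=m_{\nu},\qquad
q_{\nu}=1-t_{\nu}-m_{\nu}\geq0.
\]
Here $t_{\nu}$ is the round trip transmittance, $\phi_{\nu}$ the modulation
depth and $q_{\nu}$ the unmonitored loss. For such a device, let $K\geq1$ be the
least constant with
\begin{equation}
|1-t_{\nu}e^{i\phi_{\nu}}|-q_{\nu}\leq Km_{\nu}\quad\text{for all }\nu.
\label{K}
\end{equation}
If all $\phi_{\nu}=\pi$, this gives $K=1+2\sup_{\nu}t_{\nu}/m_{\nu}$.

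We use the standard composable definitions [19]. A protocol is
$\varepsilon$-correct if it outputs unequal keys with probability at most
$\varepsilon$. It is $\varepsilon$-secret if the trace distance of Alice's key
from a uniform key independent of Eve, multiplied by the probability of not
aborting, is at most $\varepsilon$. Below, $h$ is the binary entropy.

\medskip\noindent\textbf{Theorem 2.} \textit{Suppose that either}

\textit{(a) the device is a phase device and $K<\infty$ is given by
Eq.~(\ref{K}), or}

\textit{(b) the device is arbitrary, $0<\kappa<\infty$, and
$T_{x}^{\dagger}T_{x}\leq\sigma(1-M)$ for both $x$ and some $\sigma\leq1/2$. In
this case put $K=1+2\kappa/(1-\sigma)$.}

\noindent\textit{Fix $0<\varepsilon<1$ and $\theta>0$, and let}
\begin{equation}
\lambda=\ln\left[1+\frac{2\gamma(1-e^{-\theta})}{(1-\gamma)K}\right],\qquad
r=\frac{\theta w+\ln(1/\varepsilon)}{\lambda}.\label{lambda}
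\end{equation}
\textit{If $r\leq n/2$ and}
\begin{equation}
\ell\leq n[1-h(r/n)]-L-\log_{2}(1/\varepsilon),\label{length}
\end{equation}
\textit{the protocol is $\varepsilon$-correct and $4\sqrt{\varepsilon}$-secret
against every attack.}\medskip

The condition on $\sigma$ says that at least half of the light that passes the
tap is lost before it leaves. An attenuator behind the tap ensures this, and it
does not change whether $\kappa$ is finite.

Suppose that, in normal operation, a message round succeeds with probability
$Q$ and error rate $e$, and a control round gives an alarm with probability $p$.
Take $\gamma=\theta=N^{-1/4}$, $w=\gamma N(p+\gamma)$,
$n=(1-\gamma)N(Q-\gamma)$ and $L=nh(e)+o(N)$. The abort probability then tends
to zero, and $r/n\rightarrow Kp/2Q$. For $Kp<Q$ the key rate per round is
\begin{equation}
R=Q\left[1-h(e)-h\left(\frac{Kp}{2Q}\right)\right].\label{rate}
\end{equation}

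This rate is positive on a sufficiently quiet channel whenever $T_{0}\neq T_{1}$.
To see this, choose unit vectors $\psi,\psi'$ such that the amplitudes
$\alpha_{x}=\langle\psi'|T_{x}\psi\rangle$ differ. Bob sends his photon in mode
$\psi$ and performs the Bell measurement in mode $\psi'$. The outcomes
$\Psi^{\pm}$ have probabilities $|\alpha_{x_{0}}\pm\alpha_{x_{1}}|^{2}/4$.
Without noise, therefore,
\[
p=0,\qquad Q=\frac{|\alpha_{0}|^{2}+|\alpha_{1}|^{2}}{2},\qquad
e=\frac{1}{2}-\frac{|\alpha_{0}-\alpha_{1}|^{2}}{8Q}<\frac{1}{2}.
\]
Together with Theorem 1, this gives the following criterion.

\medskip\noindent\textbf{Corollary.} \textit{Consider a device with finitely
many settings, a setting-independent monitor, and
$T_{x}^{\dagger}T_{x}\leq(1-M)/2$ for all $x$. It supports a secure PP-type
protocol if and only if $0<\kappa_{xy}<\infty$ for some pair of settings. If
there is no such pair, Eve learns every operation $T_{x}$ at vanishing risk.}

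\subsection{Proof of security}

We first bound the leakage from a phase device in one round. We then reduce
every device of case (b) to a phase device, and finally combine the rounds.

Lemma 1 follows the method of Massar, Mitchison and Pironio [20], who tracked
the overlap of two evolutions and optimized the phase of the absorbed light.
They bounded a mean number of absorbed photons. We need instead the probability
of a single click, with no limit on the photon number.

\medskip\noindent\textbf{Lemma 1.} \textit{Let the setting of a phase device be
the $Z$ value of a qubit prepared in $|+\rangle$, where
$|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt{2}$. The device has a purification
such that, for every strategy of Eve, a measurement of the qubit after the round
satisfies}
\[
\Pr(-)\leq\frac{K}{2}\Pr(\mathrm{click}).
\]

\noindent\textit{Proof.} We drop the index $\nu$. Let a photon go to the
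outgoing, detected and absorbed modes with amplitudes $\sqrt{t}e^{ix\phi}$,
$\sqrt{m}$ and $\sqrt{q}e^{ix\chi}$, using fresh modes in each slot. The phase
$\chi$ is unobservable, and we choose $\chi=\arg(1-te^{i\phi})$. The number
$W=te^{i\phi}+qe^{i\chi}$ then satisfies
\[
|W|\leq1-m,\qquad|1-W|=|1-te^{i\phi}|-q\leq Km.
\]
For any finite list of occupied modes, repetitions allowed, telescoping gives
\begin{equation}
\Big|1-\prod_{i}W_{i}\Big|\leq K\sum_{i}m_{i}\prod_{i'<i}(1-m_{i'})
=K\Big[1-\prod_{i}(1-m_{i})\Big].\label{tele}
\end{equation}
Thus the commuting operators $\Gamma(W)$ and $P=1-\Gamma(1-M)$ obey
$|1-\Gamma(W)|\leq KP$. The operator $P$ describes a click in the slot.

Purify Eve's strategy. For setting $x$, let $\Phi_{x}$ be the unnormalized part
of the total state in which no photon has been detected so far. Initially
$\langle\Phi_{0}|\Phi_{1}\rangle=1$, and Eve's operations preserve this
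overlap. A slot replaces it by $\langle\Phi_{0}|\Gamma(W)|\Phi_{1}\rangle$. By
Eq.~(\ref{tele}) and the Cauchy--Schwarz inequality, the change has modulus at
most
\[
\frac{K}{2}\left(\langle\Phi_{0}|P|\Phi_{0}\rangle
+\langle\Phi_{1}|P|\Phi_{1}\rangle\right).
\]
This is $K$ times the probability that the first click occurs in this slot. At
the end of the round, therefore,
$|1-\langle\Phi_{0}|\Phi_{1}\rangle|\leq K\Pr(\mathrm{click})$.

If there was a click, let the purification copy $x$ into an ancilla. The parts
of the two final states that contain a click are then orthogonal. Hence
$\Pr(-)=(1-\mathrm{Re}\langle\Phi_{0}|\Phi_{1}\rangle)/2$, and the claim
follows. $\square$\medskip

For a device with memory, fix the setting. Let $\mathcal{L}_{k}$ contain all the
modes inside the station after slot $k$, whether stored, absorbed or detected,
with $\mathcal{L}_{0}=\{0\}$. The device is a sequence of isometries
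\[
U_{k}:\mathcal{L}_{k-1}\oplus\mathcal{H}_{k}\rightarrow
\mathcal{L}_{k}\oplus\mathcal{H}_{{\rm out},k}.
\]
It clicks if a fixed subspace of the last $\mathcal{L}_{k}$ is occupied. The
next lemma is a linear optics form of the realization theorem for quantum
networks [21].

\medskip\noindent\textbf{Lemma 2.} \textit{If $T$ is causal and
$0\leq M\leq1-T^{\dagger}T$, there is a device with operators $T$ and $M$. For
every strategy, any two such devices give the same joint state of Eve and the
click bit.}\medskip

\noindent\textit{Proof.} Let $T^{(k)}$ be the block of $T$ on the first $k$
slots, and let $A_{k}$ map the inputs of those slots to $\mathcal{L}_{k}$. Every
device satisfies
\begin{equation}
A_{k}^{\dagger}A_{k}=1-T^{(k)\dagger}T^{(k)},\qquad
U_{k}(A_{k-1}\psi\oplus\psi_{k})=A_{k}(\psi\oplus\psi_{k})\oplus
[T(\psi\oplus\psi_{k})]_{k}.\label{real}
\end{equation}
Conversely, choose any $A_{k}$ obeying the first equation, and let
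$\mathcal{L}_{k}$ be its closed range. By causality, the second equation then
defines an isometry. For the last slot, take $A_{k}$ to be the column with
entries $M^{1/2}$ and $(1-T^{\dagger}T-M)^{1/2}$. Let it map into the direct sum
of the two spaces, and detect the first summand. This proves existence.

By Eq.~(\ref{real}), the light inside any device always lies in the closed range
of $A_{k}$. For two devices with the same $T$, the map
$A_{k}\psi\mapsto\tilde{A}_{k}\psi$ extends to a unitary between these ranges.
These unitaries intertwine $U_{k}$ and $\tilde{U}_{k}$. The final states thus
differ only by a passive unitary on the modes inside the station. This unitary
also matches the compressions of the two detector projectors to the ranges,
since both give $M$. The no-click operator is $\Gamma$ of one minus that
compression, so it is matched too. $\square$

\medskip\noindent\textbf{Lemma 3.} \textit{In case (b), Eve can simulate the
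device if she is given a phase device with constant $K=1+2\kappa/(1-\sigma)$
and the same setting. The simulated monitor clicks when the phase device clicks
or when a detector of her own does.}\medskip

\noindent\textit{Proof.} Write $T_{x}=S+(-1)^{x}D$, so that
$D^{\dagger}D\leq\kappa M$. Put
\[
m_{0}=\frac{1-\sigma}{1-\sigma+\kappa},\qquad
\beta^{2}=\frac{1}{(1-\sigma)(1-m_{0})}.
\]
Then $m_{0}\beta^{2}=1/\kappa$ and $\beta^{2}=1/(1-\sigma)+1/\kappa$. Consider
the causal map to two output lines, and the monitor operator, given by
\[
B\psi=\sigma^{-1/2}S\psi\oplus\beta D\psi,\qquad
M_{B}=M-D^{\dagger}D/\kappa\geq0.
\]
Since $\sigma\leq1-\sigma$,
\[
B^{\dagger}B+M_{B}=\frac{S^{\dagger}S}{\sigma}+\frac{D^{\dagger}D}{1-\sigma}+M
\leq\frac{T_{0}^{\dagger}T_{0}+T_{1}^{\dagger}T_{1}}{2\sigma}+M\leq1.
\]
By Lemma 2, Eve can build a network with operators $B$ and $M_{B}$. It does not
depend on $x$.

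She sends its second line through the phase device that has $t=1-m_{0}$,
$m=m_{0}$ and $\phi=\pi$ in all modes. The constant of this device is
$(2-m_{0})/m_{0}=K$. She then combines the two lines on a beam splitter with
amplitudes $\sqrt{\sigma}$ and $\sqrt{1-\sigma}$. The resulting transfer
operator is $S+(-1)^{x}D=T_{x}$. The two monitors together have the operator
$M_{B}+m_{0}\beta^{2}D^{\dagger}D=M$. By Lemma 2, this arrangement cannot be
told from the real device. $\square$\medskip

\noindent\textit{Proof of Theorem 2.} Correctness follows from the hash
comparison. For secrecy we use the phase error method [22].

Consider the joint state of Alice's raw key and Eve before error correction,
with Bob's guesses traced out. Since $\Pi$ commutes with $Z$, this state is
unchanged if Bob measures every home photon in the $Z$ basis at the start. We
give Eve these results, and in each round the occupied arm together with its
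setting. She can now produce Bob's success announcements herself. The raw bit
differs from the setting of the empty arm by a bit that she knows.

By Lemma 3, we may take the empty arm to be a phase device in both cases. Eve
may add alarms of her own, which also accounts for dark counts. She cannot
remove those of the phase device. We hold its setting in a qubit as in Lemma 1.

Imagine that the qubit is measured in the basis $|\pm\rangle$ in every message
round. Let $\xi_{i}=1$ if round $i$ is a message round with result $-$. Let
$\zeta_{i}=1$ if it is a control round in which the phase device clicks.
Otherwise these variables are zero. The mode is chosen independently after the
window, and Lemma 1 holds conditionally on all earlier results. By
Eq.~(\ref{lambda}),
\[
\mathbb{E}[e^{\lambda\xi_{i}-\theta\zeta_{i}}\,|\,\text{past}]
=1+(1-\gamma)(e^{\lambda}-1)\Pr(-)-\gamma(1-e^{-\theta})\Pr(\mathrm{click})
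\leq1.
\]
Markov's inequality shows that
$\lambda\sum\xi_{i}-\theta\sum\zeta_{i}>\ln(1/\varepsilon)$ has probability at
most $\varepsilon$. Passing the test in (b.4) implies $\sum\zeta_{i}\leq w$. So
the probability that the test is passed and more than $r$ of the $n$ key qubits
give $-$ is at most $\varepsilon$.

Now leave the key qubits unmeasured and give all other systems to Eve. Let
$\Theta$ be the pure state projected on passing the test. Let $\Theta'$ be its
further projection onto the set $\Omega$ of sign strings with at most $r$ minus
signs. Then $\Vert\Theta-\Theta'\Vert^{2}\leq\varepsilon$, so the purified
distance between them is at most $\eta=\sqrt{2\varepsilon}$. Also
$|\Omega|\leq2^{nh(r/n)}$.

Write $\Theta'=\sum_{v\in\Omega}|v\rangle|E_{v}\rangle$, with $v$ read as a
bit string. The $Z$ outcome $z$ leaves Eve with the vector
$2^{-n/2}\sum_{v}(-1)^{v\cdot z}|E_{v}\rangle$. By Cauchy--Schwarz, its
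unnormalized projector is at most
$2^{-n}|\Omega|\sum_{v}|E_{v}\rangle\langle E_{v}|$. The smooth min-entropy of
the raw key $J$ therefore satisfies
\[
H_{\min}^{\eta}(J|E)\geq n[1-h(r/n)].
\]

We finish with two standard facts [19]. First, $L$ classical bits lower
$H_{\min}^{\eta}$ by at most $L$. Second, two-universal hashing to $\ell$ bits
leaves a trace distance of at most
$2\eta+\frac{1}{2}2^{-(H_{\min}^{\eta}-\ell)/2}$. By Eq.~(\ref{length}), this is
at most $2\sqrt{2\varepsilon}+\sqrt{\varepsilon}/2<4\sqrt{\varepsilon}$.
Discarding the runs with unequal hashes cannot increase the distance.

These facts require that the test be passed with probability above $\eta^{2}$;
otherwise the claim is trivial. If Eve's system is infinite dimensional, we
apply them to finite truncations of it, which converge in trace norm.
$\square$

\section{Eavesdropping at the threshold}

At $e=0$, Eq.~(\ref{rate}) is positive whenever $p<Q/K$. We now show that Eve
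succeeds above this value. We take Bob's analyzer to be ideal and the monitors
to be free of dark counts. The attacks combine unambiguous discrimination of
coherent states with blocking [23].

\medskip\noindent\textbf{Theorem 3.} \textit{Let $0<Q<1$. In each of the
following cases there is an attack with gain $Q$, error rate zero and alarm rate
at most $p$, in which Eve knows every raw key bit.}

\textit{(a) The device is arbitrary and $p=1-(1-Q)^{1/(2k)}$, where
$0<k<\kappa$. One pass is enough.}

\textit{(b) The device is a phase device with $1<K\leq\infty$, arbitrarily many
slots are available, and $p>Q/K$.}\medskip

\noindent\textit{Proof.} Eve stores the travel photon and probes both arms with
her own light. If she identifies $j$, she applies $Z^{j}$ to the photon and
returns it. Otherwise she returns nothing. Bob then makes no errors, and Eve
knows all the bits that he receives.

(a) With $S$ and $D$ as in Lemma 3, choose $\psi$ such that
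$\Vert D\psi\Vert^{2}=\mu=-\frac{1}{2}\ln(1-Q)$ and
$\langle\psi|M|\psi\rangle\leq\mu/k$. Eve sends the coherent amplitude $\psi$
into each arm. She displaces each output by $-S\psi$, which leaves
$(-1)^{x_{0}}D\psi$ and $(-1)^{x_{1}}D\psi$. A balanced beam splitter sends all
of this light to one port if $j=0$ and to the other if $j=1$. She counts a
photon with probability $1-e^{-2\mu}=Q$. The monitor of the empty arm clicks
with probability at most $1-e^{-\mu/k}=p$.

(b) A modulated mode with $m=0$ is covered by (a). Otherwise, choose a mode for
which
\[
K_{\nu}=\frac{|1-te^{i\phi}|-q}{m}
\]
exceeds both $1$ and $Q/p$. After Eve removes a fixed phase, an arm multiplies
the amplitude by $\tau=\sqrt{t}e^{i\phi/2}$ or by $\bar{\tau}$, according to its
setting. Put $u=\mathrm{Re}\,\tau$ and $v=(\mathrm{Im}\,\tau)^{2}$. Then
$t=u^{2}+v$ and $|1-te^{i\phi}|^{2}=(1-t)^{2}+4v$, and $K_{\nu}>1$ implies
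$v>0$.

Eve closes a loop around each arm. A beam splitter of real amplitude $\rho$,
with $|\rho|<1$, feeds the output back into the next slot, and she adds a weak
real displacement $s$. The input amplitudes $z_{k}$ and the extracted amplitudes
$o_{k}$ obey
\[
z_{1}=s,\qquad z_{k+1}=\rho\tau z_{k}+s,\qquad
o_{k}=\sqrt{1-\rho^{2}}\,\tau z_{k}.
\]
For the other setting they are the complex conjugates. She displaces each
extracted pulse by $-\mathrm{Re}\,o_{k}$ and interferes the two arms as in (a).
She stops at her first count, which reveals $j$.

All states are products of coherent states. In slot $k$, her counter and the
monitor of the empty arm therefore receive independent Poisson numbers of
photons, with means $2(\mathrm{Im}\,o_{k})^{2}$ and $m|z_{k}|^{2}$. These means
converge geometrically, at a rate independent of $s$, to
\[
g=\frac{2(1-\rho^{2})vs^{2}}{|1-\rho\tau|^{4}},\qquad
a=\frac{ms^{2}}{|1-\rho\tau|^{2}}.
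\]
Let $\Lambda$ be the positive root of $v\Lambda^{2}+(1-t)\Lambda=1$, and take
$\rho=\Lambda u/(1+\Lambda t)$. Then
\[
\Lambda|1-\rho\tau|^{2}-(1-\rho^{2})
=\frac{v\Lambda^{2}+(1-t)\Lambda-1}{1+\Lambda t}=0.
\]
This confirms that $|\rho|<1$, and it gives
\[
\frac{g}{a}=\frac{2v\Lambda}{m}=\frac{\sqrt{(1-t)^{2}+4v}-(1-t)}{m}=K_{\nu}-1.
\]

As $s\rightarrow0$, the waiting times for the first count and the first click,
multiplied by $s^{2}$, converge to independent exponential variables. Their
rates are in the ratio $g:a$. With sufficiently many slots, Eve thus finds $j$
with probability tending to one. The monitor clicks before she stops with
probability tending to $a/(a+g)=1/K_{\nu}$. She attacks just the fraction of the
rounds needed for gain $Q$ and blocks the rest. The alarm rate tends to
$Q/K_{\nu}<p$. $\square$\medskip

The steady field in the loop is similar in spirit to the catalyst used by Belovs
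and Yolcu to attain the quantum adversary bound [24].

For a phase device, Theorems 2 and 3 meet. At $e=0$, the observed values $Q$ and
$p$ guarantee a key if $p<Q/K$, and guarantee none if $p>Q/K$. Entangled probes,
nonclassical light and quantum memory across rounds cannot lower this threshold.

For a general device of case (b), the critical value of $p/Q$ at small $Q$ lies
between $(1-\sigma)/(1-\sigma+2\kappa)$ and $1/(2\kappa)$. These bounds differ
by the factor $1/(1-\sigma)+1/(2\kappa)$. It tends to one for a strongly
attenuating station with nearly invisible modes.

\section{Remark}

The loss assumption in Theorem 2(b) cannot simply be dropped. Take a phase
device with $q_{\nu}=0$, $m_{\nu}=\phi_{\nu}^{2}$ and $\phi_{\nu}\rightarrow0$.
Then $\kappa\leq1/4$, but $K=\infty$, so Theorem 3(b) breaks it at any positive
alarm rate. Loss is what prevents Eve from accumulating a small phase over many
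passes. The passive tap matters as well. A switch that selects control mode for
a whole window makes the monitor depend on the setting, and it can be
interrogated counterfactually [9].

The results have the following limits. The threshold refers to tests that use
$Q$, $e$ and $p$; other statistics might allow a key beyond it. We have not
shown that Eq.~(\ref{rate}) is the largest rate below the threshold, and for
general devices the factor stated above remains open. Laser damage, nonlinear
effects, detector blinding and leakage from Bob's source lie outside the model.
Finally, $\kappa$ or $K$ has to be bounded over all modes, which is a demanding
calibration. If this cannot be done because $\kappa$ is infinite, Theorem 1
shows that a further assumption, such as the power limit of [14,15], is
unavoidable.

\section{Summary}

We have determined when a passive linear station can resist invisible photons.
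With a passive monitor and 3 dB of loss behind it, a secure PP-type protocol
exists exactly when the modulation between two distinct operations is bounded by
a multiple of the monitor efficiency. An entrance filter does not affect this
condition. When it holds, the modified protocol has a composable finite key for
any injected power and any number of passes. For phase modulators, the tolerable
alarm rate at zero error is exactly $Q/K$.

\section{References}

[1] N. Gisin, G. Ribordy, W. Tittel, and H. Zbinden, Rev. Mod. Phys. 74, 145
(2002).

[2] K. Bostr\"{o}m and T. Felbinger, Phys. Rev. Lett. 89, 187902 (2002).

[3] Q.-Y. Cai and B.-W. Li, Phys. Rev. A 69, 054301 (2004); F.-G. Deng and
G. L. Long, Phys. Rev. A 69, 052319 (2004); M. Lucamarini and S. Mancini, Phys.
Rev. Lett. 94, 140501 (2005).

[4] G. Brassard, N. L\"{u}tkenhaus, T. Mor, and B. C. Sanders, Phys. Rev. Lett.
85, 1330 (2000).

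[5] Q.-Y. Cai, Phys. Lett. A 351, 23 (2006); quant-ph/0508002.

[6] N. Gisin, S. Fasel, B. Kraus, H. Zbinden, and G. Ribordy, Phys. Rev. A 73,
022320 (2006).

[7] K. Bostr\"{o}m and T. Felbinger, Phys. Lett. A 372, 3953 (2008);
arXiv:0708.2986.

[8] F.-G. Deng, X.-H. Li, C.-Y. Li, P. Zhou, and H.-Y. Zhou, quant-ph/0507143;
X.-H. Li, F.-G. Deng, and H.-Y. Zhou, Phys. Rev. A 74, 054302 (2006).

[9] Z.-H. Li, L. Wang, J. Xu, Y. Yang, M. Al-Amri, and M. S. Zubairy, Phys.
Rev. A 101, 022336 (2020).

[10] N. Jain \textit{et al.}, arXiv:1408.0492; S. Sajeed, C. Minshull, N. Jain,
and V. Makarov, arXiv:1704.07749; H. Tan \textit{et al.}, arXiv:2508.15136.

[11] N. J. Beaudry, M. Lucamarini, S. Mancini, and R. Renner, Phys. Rev. A 88,
062302 (2013).

[12] Y.-G. Han \textit{et al.}, Sci. Rep. 4, 4936 (2014).

[13] Y. Zhao, B. Qi, and H.-K. Lo, Phys. Rev. A 77, 052327 (2008); Y. Zhao,
B. Qi, H.-K. Lo, and L. Qian, New J. Phys. 12, 023024 (2010).

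[14] M. Lucamarini \textit{et al.}, Phys. Rev. X 5, 031030 (2015); S. E. Vinay
and P. Kok, Phys. Rev. A 97, 042335 (2018); \'{A}. Navarrete and M. Curty,
Quantum Sci. Technol. 7, 035021 (2022).

[15] J. Wiesemann, J. Burniston, D. Tupkary, and N. L\"{u}tkenhaus,
arXiv:2609.15790; A. Mishra, M. Masini, M. Balanz\'{o}-Juand\'{o}, A. Tavakoli,
and S. Pironio, arXiv:2610.37296.

[16] A. Winter, IEEE Trans. Inf. Theory 45, 2481 (1999).

[17] D. Slepian and H. O. Pollak, Bell Syst. Tech. J. 40, 43 (1961).

[18] A. W\'{o}jcik, Phys. Rev. Lett. 90, 157901 (2003).

[19] M. Tomamichel and A. Leverrier, Quantum 1, 14 (2017).

[20] S. Massar, G. Mitchison, and S. Pironio, Phys. Rev. A 64, 062303 (2001).

[21] G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. A 80, 022339
(2009).

[22] M. Koashi, New J. Phys. 11, 045018 (2009); N. J. Bouman and S. Fehr, in
Advances in Cryptology, CRYPTO 2010, p. 724.

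[23] B. Huttner, N. Imoto, N. Gisin, and T. Mor, Phys. Rev. A 51, 1863 (1995);
M. Du\v{s}ek, M. Jahma, and N. L\"{u}tkenhaus, Phys. Rev. A 62, 022306 (2000).

[24] A. Belovs and D. Yolcu, arXiv:2301.02003.

\end{document}
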